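\documentclass[11pt]{article}
\usepackage[in]{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[noend]{algpseudocode}
\usepackage{algorithm}
\usepackage{enumitem}
\usepackage{xspace}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}{Problem}[section]

\newcommand{\tmvd}{\textsf{TMVD}\xspace}
\newcommand{\ce}{\textsf{CLUSTER EDITING}\xspace}
\newcommand{\opt}{\mathit{OPT}}
\newcommand{\dist}{\operatorname{dist}}

\title{Tree Metric Repair:\\ A Linear Kernel and a Single-Exponential Algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Phylogenetics and hierarchical clustering explain distances by a tree, but measured distances seldom fit one exactly. The \emph{Tree Metric Violation Distance} problem asks whether a distance matrix can be turned into a tree metric by changing at most $k$ entries. Bandyapadhyay et al.~\cite{BLL} recently solved it in $k^{O(k)}n^{O(1)}$ time, and asked whether it has a $2^{O(k)}n^{O(1)}$ time algorithm and whether it has a polynomial kernel.

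We answer both questions. We give a deterministic algorithm running in $3.29^k n^{O(1)}$ time and polynomial space, and a kernel with at most $4k+5$ points. Under the Exponential Time Hypothesis, the linear dependence on $k$ is optimal both in the exponent and in the number of points. Our starting point is the idea of Fan et al.~\cite{FGRSV} that a repair on a graph is a cover of its broken cycles. For trees such a description is available only after a root is fixed, and we show that every large yes-instance has a root that is shared by all solutions within the budget and can be found in polynomial time. Along the way, we reduce the best kernels for metric and ultrametric repair from $6k$ to $3k$ points.
\end{abstract}

\section{Introduction}

Distances measured along a tree are the standard model for evolutionary and other hierarchical data. In practice some of the measurements are wrong, and a single wrong entry is enough to rule out every tree. If the errors are few but possibly large, it is natural to look for the tree that agrees exactly with as many entries as possible. For general metrics this objective was introduced by Gilbert and Jain~\cite{GJ} and by Fan, Raichel and Van Buskirk~\cite{FRV}. We study its version for trees, \emph{Tree Metric Violation Distance} (\tmvd):
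\begin{quote}
Given all pairwise distances between $n$ points and an integer $k$, decide whether at most $k$ of the distances can be changed so that the result is a tree metric.
\end{quote}

The approximability of this problem is understood up to constants. Cohen-Addad et al.~\cite{CFLM} gave a constant factor approximation for the analogous problem for ultrametrics, and Kipouridis~\cite{Kip} transferred such approximations to trees and showed that \tmvd is APX-hard.

Less is known about exact algorithms. Fan, Gilbert, Raichel, Sonthalia and Van Buskirk~\cite{FGRSV} proved that metric repair on any graph is the problem of covering broken cycles, and by branching on chordless cycles they solved the complete graph case in $k^{O(k)}n^{O(1)}$ time. They did not consider tree metrics. For ultrametrics, Fomin, Golovach and More~\cite{FGM} gave a single-exponential algorithm and a kernel with $O(k^2)$ points. Bandyapadhyay et al.~\cite{BLL} then obtained a single-exponential algorithm and a kernel with $6k$ points for both metrics and ultrametrics. For \tmvd they obtained $k^{O(k)}n^{O(1)}$ time, and they left open both a single-exponential algorithm and a polynomial kernel~\cite[Section~8]{BLL}.

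The usual way to handle a tree is to root it, which turns it into an ultrametric~\cite{ABFPT,Kip}. An input point can serve as the root if none of its distances changes. This leaves one obstacle for each question. When $n\le 2k$ there may be no such point, so an algorithm cannot simply try them all. When $n$ is large there are many such points, but a kernel has to commit to one instance without knowing which they are. We remove the first obstacle with a short list of possible roots, and the second with a root that need not be an input point.

\bigskip\noindent\textbf{Contributions and Results:}
\begin{itemize}[nosep]
\item We carry the broken cycle characterization of~\cite{FGRSV} over to rooted trees (Theorem~\ref{thm:structure}), and show that $n\cdot 2^{O(\sqrt k\log k)}$ candidate roots always suffice (Theorem~\ref{thm:roots}).
\item We solve \tmvd deterministically in $3.29^k n^{O(1)}$ time and polynomial space (Theorem~\ref{thm:fpt}). This answers the first question of~\cite{BLL}.
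\item We give a kernel for \tmvd with at most $4k+5$ points (Theorem~\ref{thm:kernel}). This answers the second question. Solutions of the kernel lift to the input in polynomial time.
\item We show that under the Exponential Time Hypothesis (ETH) there is no $2^{o(k)}n^{O(1)}$ time algorithm, and no kernel with $o(k)$ points and budget $O(k)$ (Theorem~\ref{thm:hard} and Corollary~\ref{cor:tight}).
\item Our reduction rule also gives kernels with $3k$ points for metric repair, ultrametric repair and interval metric repair (Corollary~\ref{cor:three} and Remark~\ref{rem:interval}). The previous bounds were $6k$, $6k$ and $7k$, and improving them was also asked in~\cite{BLL}.
\end{itemize}

\section{Preliminaries}

\subsection{Notation and problem definition}

The input is a set $V$ of $n$ points and a function $w:E\to\mathbb{Q}_{\ge0}$, where $E$ is the set of all pairs of distinct points. We put $w(xx)=0$. As in~\cite{BLL}, a function $d$ on $E$ is a \textbf{tree metric} if there is a tree with nonnegative edge lengths whose vertex set contains $V$ and whose path lengths are given by $d$. We view such a tree geometrically: edges of length zero are contracted, and the others are line segments. Thus several points of $V$ may share a location, and the distance $\dist$ is defined between any two locations on the tree. An \textbf{ultrametric} is a nonnegative function with $d(xy)\le\max\{d(xz),d(zy)\}$ for all $x,y,z$.

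A \textbf{solution} is any tree metric $d$ on $V$. Its \textbf{support} is $S_d=\{e\in E\mid d(e)\ne w(e)\}$ and its \textbf{cost} is $|S_d|$. We write $\opt$ for the minimum cost.

\begin{problem}[\tmvd]
Given $V$, $w$ and an integer $k\ge0$, decide whether $\opt\le k$.
\end{problem}

\emph{Metric repair} and \emph{ultrametric repair} are defined in the same way, with zero distances again allowed. A \textbf{kernel} is a polynomial time algorithm that returns an equivalent instance of size bounded in terms of $k$. Running times suppress a factor polynomial in the bit length of the weights.

Now let $G$ be a loopless multigraph with real edge weights, where two parallel edges count as a cycle. A cycle is \textbf{broken} if one of its edges, the \textbf{heavy} edge, weighs strictly more than each of the others. Thus $G$ has a broken cycle exactly when the ends of some edge are joined by a walk of strictly lighter edges. For nonnegative weights, a cycle is \textbf{sum-broken} if one edge weighs more than all the others together; this is the notion used in~\cite{FGRSV}. A \textbf{cover} is a set of edges that meets every broken cycle. We write $\tau(G)$ for the minimum size of a cover, and $\mu(G)$ for the number of pairs of non-adjacent vertices.

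\subsection{Previous results}

Our approach is modeled on the following theorem. It is stated in~\cite{FGRSV} for positive weights; for the form that allows zero weights see also~\cite[Section~2]{BLL}.

\begin{theorem}[{\cite[Theorem 3.2 and Lemma 5.1]{FGRSV}}]\label{thm:source}
A weighted graph can be made to satisfy a metric by changing only edges of a set $S$ if and only if $S$ meets every sum-broken cycle. Moreover, a graph that has a sum-broken cycle has a chordless one.
\end{theorem}

The bounds that we improve are the following.

\begin{theorem}[\cite{BLL}]
\tmvd can be solved in $k^{O(k)}n^{O(1)}$ time. Metric repair and ultrametric repair have kernels with $6k$ points.
\end{theorem}

We also use two standard tools. In \ce one asks whether a graph can be made a disjoint union of cliques by at most $k$ edge insertions and deletions.

\begin{theorem}[\cite{KU}]\label{thm:ce}
Assuming ETH, \ce has no $2^{o(k)}n^{O(1)}$ time algorithm.
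\end{theorem}

\begin{theorem}[\cite{FT}]\label{thm:ft}
Given $w\in\mathbb{Q}^r$ and a positive integer $N$ in binary, one can compute in polynomial time $\bar w\in\mathbb{Z}^r$ with $\|\bar w\|_\infty\le 2^{4r^3}N^{r(r+2)}$ such that $b\cdot w$ and $b\cdot\bar w$ have the same sign for every $b\in\mathbb{Z}^r$ with $\|b\|_1<N$.
\end{theorem}

\section{Transitioning to Tree Metric Repair}

In this section we express \tmvd as a minimum over a family of cycle covering problems, one for each root, and then show that a small subfamily is enough.

\subsection{Structural results}

A function $h:V\to\mathbb{R}_{\ge0}$ is a \textbf{root} of a tree metric $d$ if some tree realizing $d$ has a location $\rho$ with $\dist(x,\rho)=h(x)$ for all $x\in V$. Let $\opt_h$ be the minimum cost of a solution with root $h$. Clearly $\opt\le\opt_h$ for every $h$. The next lemma is the classical Farris transform (see~\cite{ABFPT}), and we include the proof for completeness.

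\begin{lemma}\label{lem:farris}
Let $h:V\to\mathbb{R}_{\ge0}$ and $d:E\to\mathbb{R}$, and put $\sigma(xy)=\frac12(h(x)+h(y)-d(xy))$. Then $d$ is a tree metric with root $h$ if and only if, for all distinct points,
\begin{equation}\label{eq:farris}
0\le\sigma(xy)\le\min\{h(x),h(y)\}
\qquad\text{and}\qquad
\sigma(xy)\ge\min\{\sigma(xz),\sigma(zy)\}.
\end{equation}
In particular, a tree metric with a constant root is an ultrametric.
\end{lemma}
\begin{proof}
In a tree, $\sigma(xy)$ is the length of the common part of the paths from $\rho$ to $x$ and to $y$, which gives \eqref{eq:farris}. Conversely, take a segment $[0,h(x)]$ for each $x$, and identify position $t$ on the segments of $x$ and $y$ whenever $0\le t\le\sigma(xy)$. By \eqref{eq:farris}, for each $t$ this is an equivalence relation on the segments that reach position $t$. It has one class at $t=0$ and is refined as $t$ grows, so the result is a tree. Place $\rho$ at position $0$, and $x$ at the far end of its segment. Then $\dist(x,y)=h(x)+h(y)-2\sigma(xy)=d(xy)$.
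\end{proof}

Call a pair $xy$ \textbf{admissible} for $h$ if $|h(x)-h(y)|\le w(xy)\le h(x)+h(y)$. Let $G_h$ be the graph on $V$ formed by the admissible pairs, with weights
\[
u_h(xy)=w(xy)-h(x)-h(y).
\]
Although the input is a full matrix, $G_h$ need not be complete, and this is why the graph formulation of~\cite{FGRSV} is the right one here. The following proof adapts theirs, with bottleneck paths in place of shortest paths.

\begin{theorem}\label{thm:structure}
A set $S\subseteq E$ contains the support of a solution with root $h$ if and only if $S$ contains every inadmissible pair and meets every broken cycle of $G_h$. Given such a set, a solution can be found in polynomial time. In particular,
\[
\opt_h=\mu(G_h)+\tau(G_h).
\]
\end{theorem}
\begin{proof}
Put $s=-u_h/2$. A pair $xy$ is admissible exactly when $0\le s(xy)\le\min\{h(x),h(y)\}$.

Suppose that $d$ has root $h$ and $S_d\subseteq S$. Then $\sigma=s$ outside $S$, so all pairs outside $S$ are admissible by \eqref{eq:farris}. Applying the second inequality of \eqref{eq:farris} repeatedly shows that $\sigma(xy)$ is at least the minimum of $\sigma$ on any path from $x$ to $y$. Hence no cycle that avoids $S$ is broken.

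For the converse, let $\sigma(xy)$ be the maximum, over all paths from $x$ to $y$ that avoid $S$, of the minimum of $s$ on the path. If there is no such path let $\sigma(xy)=0$. All edges of such a path are admissible, and looking at the first and the last gives $0\le\sigma(xy)\le\min\{h(x),h(y)\}$. The second inequality of \eqref{eq:farris} follows by concatenating paths. So $d(xy)=h(x)+h(y)-2\sigma(xy)$ is a tree metric with root $h$, and it can be computed in polynomial time. If $xy\notin S$ then $\sigma(xy)\ge s(xy)$, and strict inequality would give a broken cycle that avoids $S$ and has heavy edge $xy$. Thus $d(xy)=w(xy)$.
\end{proof}

\begin{corollary}\label{cor:ultra}
The optimum of ultrametric repair is $\tau(G)$, where $G$ is the complete graph with weights $w$.
\end{corollary}
\begin{proof}
An ultrametric has no broken cycle, so its support is a cover. Conversely, apply Theorem~\ref{thm:structure} with the constant root $h=\frac12\max_e w(e)$, for which all pairs are admissible.
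\end{proof}

The second half of Theorem~\ref{thm:source} carries over as well.

\begin{lemma}\label{lem:chordless}
A simple graph that has a broken cycle has a chordless one.
\end{lemma}
\begin{proof}
Take a broken cycle with as few edges as possible, and suppose that it has a chord $c$. The ends of $c$ divide the cycle into a path $P$ containing the heavy edge and a path $P'$. If $c$ is heavier than every edge of $P'$, then $P'+c$ is broken. If not, then $c$ is lighter than the heavy edge, and $P+c$ is broken. Both cycles are shorter, a contradiction.
\end{proof}

\subsection{Reducing \tmvd to its rooted version}

If no distance at a point $r$ changes, then $w(r\,\cdot)$ is a root. In general some distances at $r$ change, and we do not know their new values. The insight that lets us proceed is:
\begin{enumerate}[label=(\roman*),series=insights]
\item The unknown values matter only through the outcomes of linear comparisons, and turning a strict comparison into a tie never breaks a cycle.
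\end{enumerate}

\begin{theorem}\label{thm:roots}
Given $V$, $w$ and $k$, one can list $n\cdot2^{O(\sqrt k\log k)}$ functions $h:V\to\mathbb{Q}_{\ge0}$, in $2^{O(\sqrt k\log k)}n^{O(1)}$ time and polynomial space, such that if $\opt\le k$ then $\opt_h=\opt$ for one of them.
\end{theorem}
\begin{proof}
Let $t=\min\{n-1,\lfloor 2k/n\rfloor\}$. Let $\mathcal F$ consist of the following $O(n^4)$ affine functions of $h$, over all distinct points $x,y$ and all pairs $e,e'$:
\[
h(x),\qquad h(x)+h(y)-w(xy),\qquad w(xy)-h(x)+h(y),\qquad u_h(e)-u_h(e').
\]
Go through every point $r$, every $X\subseteq V\setminus\{r\}$ with $|X|\le t$, and every choice of $|X|$ members of $\mathcal F$. Fix $h(x)=w(rx)$ for $x\notin X$ and set the chosen members to zero. If this linear system has a unique solution and it is nonnegative, list it. There are $n\cdot n^{O(t)}$ choices. If $n>2k$ then $t=0$, and otherwise $t\le\sqrt{2k}$ and $n^{O(t)}=2^{O(\sqrt k\log k)}$.

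Let $d$ be an optimal solution, of cost at most $k$. Some point $r$ lies in at most $t$ pairs of $S_d$. Let $X$ be the set of the other ends of these pairs, and let $h^*=d(r\,\cdot)$, which is a root of $d$. Consider all $h$ that agree with $h^*$ outside $X$ and satisfy, for every $\varphi\in\mathcal F$,
\[
\varphi(h)\ge0\ \text{ if }\varphi(h^*)\ge0,
\qquad\qquad
\varphi(h)\le0\ \text{ if }\varphi(h^*)\le0 .
\]
They form a nonempty polyhedron in the nonnegative orthant of $\mathbb{R}^X$. It therefore has a vertex $h$, and this vertex is on our list. Every pair that is admissible for $h^*$ is admissible for $h$. Also $u_h(e)>u_h(e')$ implies $u_{h^*}(e)>u_{h^*}(e')$, so every cycle that is broken under $u_h$ is broken under $u_{h^*}$. As $S_d$ satisfies the condition of Theorem~\ref{thm:structure} for $h^*$, it satisfies it for $h$. Hence $\opt_h\le|S_d|=\opt$.
\end{proof}

\section{Hardness}

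Before giving the algorithm we note that single-exponential time is the best one can hope for. The connection with clustering is well known, and also underlies the hardness result of~\cite{Kip}.

\begin{theorem}\label{thm:hard}
Assuming ETH, \tmvd has no $2^{o(k)}n^{O(1)}$ time algorithm, even when all weights are $1$ or $2$.
\end{theorem}
\begin{proof}
Given an instance $(H,k)$ of \ce, add $k+1$ isolated vertices. Give weight $1$ to the edges and weight $2$ to all other pairs. A clustering of $H$ with at most $k$ edits gives a solution of cost at most $k$: put the new vertices in clusters of their own, and use distance $1$ within clusters and $2$ between them.

Conversely, let $d$ be a solution of cost at most $k$. One of the new vertices keeps distance $2$ to every vertex of $H$. So the restriction of $d$ to $H$ has a constant root, and is an ultrametric. Hence $d(xy)\le1$ is an equivalence relation on the vertices of $H$, and it differs from adjacency only on $S_d$. The claim follows from Theorem~\ref{thm:ce}.
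\end{proof}

\section{Fixed Parameter Analysis}\label{sec:fpt}

By Theorems~\ref{thm:structure} and~\ref{thm:roots}, it remains to find small covers. As in~\cite{FGRSV}, we branch on a broken chordless cycle. Such a cycle can be long once edges have been removed, so we cannot afford one branch for each of its edges. Instead we pick one edge and either delete it or contract it, as B\"ocker et al.~\cite{BBBT} do for weighted cluster editing. A contraction may use none of the budget, but it makes progress for another reason:
\begin{enumerate}[resume*=insights]
\item Contracting a suitable edge of a broken chordless cycle either creates a broken cycle of length two, or lowers the number of non-adjacent pairs by at least two.
\end{enumerate}

For adjacent vertices $x,y$ of a multigraph $G$, let $G/xy$ be obtained by discarding the edges between $x$ and $y$ and identifying the two vertices. All other edges are kept, with their weights. Observe that
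\begin{equation}\label{eq:mu}
\mu(G/xy)=\mu(G)-\bigl|\{v\ne x,y\mid v\text{ is non-adjacent to at least one of }x,y\}\bigr|.
\end{equation}
Let $\lambda$ be the smallest weight in $G$. We call an edge \textbf{low} if its weight is $\lambda$, and \textbf{high} otherwise. A \textbf{conflict path} is a path of low edges whose ends are joined by a high edge.

\begin{lemma}\label{lem:raise}
If $G$ has a high edge but no conflict path, then raising all low edges to the second smallest weight does not change the set of broken cycles.
\end{lemma}
\begin{proof}
No strict inequality between weights is created, so no cycle becomes broken. A broken cycle could stop being broken only if its heavy edge had the second smallest weight. Its other edges would then form a conflict path.
\end{proof}

\begin{lemma}\label{lem:branch}
Let $L$ and $Q$ be the sets of low and of high edges between $x$ and $y$, and suppose that $L\neq\emptyset$. Adding $L$ to a cover of $G-L$, or adding $Q$ to a cover of $G/xy$, gives a cover of $G$. Moreover,
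\[
\tau(G)=\min\{\,|L|+\tau(G-L),\ |Q|+\tau(G/xy)\,\}.
\]
\end{lemma}
\begin{proof}
Let $G'$ be a spanning subgraph of $G$ that contains an edge $e\in L$ and no edge of $Q$. We claim that $G'$ has a broken cycle if and only if $G'/xy$ does. In either graph a heavy edge $f$ must be high, so it does not join $x$ to $y$ and is present in both graphs. A walk of edges lighter than $f$ between the ends of $f$ in $G'$ projects to such a walk in $G'/xy$. A walk in $G'/xy$ lifts to $G'$ by inserting $e$ where needed, and $e$ is lighter than $f$. This proves the claim.

By the claim, $Q$ together with a cover of $G/xy$ covers $G$. The statement for $G-L$ is immediate. Finally, let $S$ be a cover of $G$. If $L\subseteq S$, then $|S|\ge|L|+\tau(G-L)$. Otherwise some $e\in L$ is not in $S$. Each edge of $Q$ forms a broken cycle with $e$, so $Q\subseteq S$. The claim applied to $G-S$ shows that $S\setminus(L\cup Q)$ covers $G/xy$, so $|S|\ge|Q|+\tau(G/xy)$.
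\end{proof}

\begin{algorithm}[ht]
\caption{Tree repair}\label{alg:fpt}
\begin{algorithmic}[1]
\Function{Cover}{$G,k$}
  \If{$k<0$} \Return NULL \EndIf
  \While{$G$ has a high edge but no conflict path}
     \State Raise all low edges to the second smallest weight
  \EndWhile
  \If{$G$ has no high edge} \Return $\emptyset$ \EndIf
  \State Let $x_0x_1\dots x_\ell$ be a conflict path with the fewest edges
  \State Let $L$ and $Q$ be the low and the high edges between $x_0$ and $x_1$
  \State $S=$ \Call{Cover}{$G-L,\ k-|L|$}
  \If{$S\ne$ NULL} \Return $S\cup L$ \EndIf
  \State $S=$ \Call{Cover}{$G/x_0x_1,\ k-|Q|$}
  \If{$S\ne$ NULL} \Return $S\cup Q$ \EndIf
  \State \Return NULL
\EndFunction
\Statex
\Function{TreeRepair}{$V,w,k$}
  \For{each $h$ listed by Theorem~\ref{thm:roots}}
     \State $S=$ \Call{Cover}{$G_h,\ k-\mu(G_h)$}
     \If{$S\ne$ NULL}
        \State \Return the solution that Theorem~\ref{thm:structure} builds from $S$ and the inadmissible pairs
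     \EndIf
  \EndFor
  \State \Return NULL
\EndFunction
\end{algorithmic}
\end{algorithm}

Let $\beta=(1+\sqrt{17})/4$ and $\alpha=\beta+2$. Then $\alpha=2\beta^2$ and $\alpha<3.281$.

\begin{lemma}\label{lem:cover}
For $k\ge0$, \textsc{Cover}$(G,k)$ returns a cover of size at most $k$ if there is one, and NULL otherwise. Its recursion tree has at most $\alpha^{k+1}\beta^{\mu(G)}$ leaves.
\end{lemma}
\begin{proof}
Each pass of the while loop lowers the number of distinct weights, and each recursive call has fewer edges, so the procedure terminates. Correctness follows from Lemmas~\ref{lem:raise} and~\ref{lem:branch}.

Put $\Phi=\alpha^{k+1}\beta^{\mu(G)}$, where any negative budget is read as $k=-1$. We show by induction on the number of edges that there are at most $\Phi$ leaves. Since $\Phi\ge1$, this holds for a call that does not branch. For a call that branches there are two cases.

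\textbf{Case 1:} $\ell=1$. Here $L$ and $Q$ are both nonempty, so both children have a smaller budget. Deleting $L$ leaves $x_0$ and $x_1$ adjacent, and contraction does not increase $\mu$ by \eqref{eq:mu}. So there are at most $2\Phi/\alpha\le\Phi$ leaves.

\textbf{Case 2:} $\ell\ge2$. By the minimality of $\ell$ we have $Q=\emptyset$. The first child has a smaller budget and one more non-adjacent pair, so it has at most $\beta\Phi/\alpha$ leaves. Since $\beta+2=\alpha$, it suffices to show that the second child has at most $2\Phi/\alpha$ leaves.

If $\ell=2$, then in $G/x_0x_1$ the new vertex is joined to $x_2$ by both a low and a high edge. So the second child branches as in Case~1, and the bound obtained there applies.

If $\ell\ge3$, then $x_0$ is not adjacent to $x_2$. Indeed, a low edge $x_0x_2$ would shorten the conflict path, and a high edge would make $x_0x_1x_2$ a shorter conflict path. For the same reasons $x_1$ is not adjacent to $x_\ell$. As $x_2\ne x_\ell$, equation \eqref{eq:mu} gives $\mu(G/x_0x_1)\le\mu(G)-2$. So the second child has at most $\Phi/\beta^2=2\Phi/\alpha$ leaves.
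\end{proof}

\begin{theorem}\label{thm:fpt}
Algorithm~\ref{alg:fpt} finds a solution of cost at most $k$, or correctly reports that there is none, in $3.29^k n^{O(1)}$ time and polynomial space.
\end{theorem}
\begin{proof}
By Theorem~\ref{thm:structure} and Lemma~\ref{lem:cover}, the iteration for $h$ succeeds exactly when $\opt_h\le k$. By Theorem~\ref{thm:roots}, some iteration succeeds exactly when $\opt\le k$.

Write $\mu=\mu(G_h)$. If $\mu>k$, the call to \textsc{Cover} stops at once. Otherwise it has at most $\alpha^{k-\mu+1}\beta^{\mu}\le\alpha^{k+1}$ leaves. The recursion has depth at most $|E|$ and each node takes polynomial time. The total is $\alpha^k\,2^{O(\sqrt k\log k)}n^{O(1)}$, which is within the stated bound since $\alpha<3.29$.
\end{proof}

\begin{remark}
By Corollary~\ref{cor:ultra}, a single call to \textsc{Cover} solves ultrametric repair in $3.281^kn^{O(1)}$ time.
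\end{remark}

\section{Kernelization}

The kernel has two parts. We first show how to delete vertices from a covering instance, which handles \tmvd once a root is known. We then show how to find a root that is valid for all solutions of cost at most $k$.

\subsection{Deleting unmatched witnesses}

Let $G$ be a simple weighted graph on $V$, and let $Z$ be the set of vertices that are adjacent to all others. A vertex $z\in Z$ is a \textbf{witness} for an edge $xy$ if $xyz$ is a broken triangle. The \textbf{witness graph} is the bipartite graph between $Z$ and the edges of $G$ that records this relation. Fix a maximum matching $M$ in it, and let $R\subseteq Z$ be the set of unmatched vertices. We will show that $R$ can be deleted.

Matching witnesses to edges, and the exchange in Lemma~\ref{lem:prune} below, come from the kernel of~\cite{BLL}. There, a packing of broken triangles is first set aside, which keeps the witnesses apart from the edges they witness. We match all of $Z$ against all edges, and observe:
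\begin{enumerate}[resume*=insights]
\item In the part of the witness graph that the exchange uses, witnesses and edges are kept apart automatically.
\end{enumerate}

Let $A\subseteq Z$ be the set of vertices reachable from $R$ by $M$-alternating paths, so $R\subseteq A$. Let $P$ be the set of edges that have a witness in $A$. Every member of $P$ is reachable by an alternating path from $R$. As $M$ is maximum, it matches every member of $P$ to a vertex of $A\setminus R$.

\begin{lemma}\label{lem:apart}
No edge of $P$ has an end in $A$.
\end{lemma}
\begin{proof}
Let $P_1$ be the set of edges of $P$ with an end in $A$, and let $A_1$ be the set of vertices of $A$ that are ends of such edges. Suppose that $P_1\ne\emptyset$.

We first show that $|A_1|\le|P_1|$. Let $xy\in P$ have both ends in $A$, and let $z\in A$ be a witness for it. Then $x$ is a witness for $yz$ and $y$ is a witness for $xz$, so all three edges of the triangle are in $P$. Hence the edges of $P$ with both ends in $A$ form a graph of minimum degree at least two, which has no more vertices than edges. Each other edge of $P_1$ adds at most one vertex to $A_1$.

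Next, every witness $z\in A$ for an edge $xy\in P_1$ lies in $A_1$. Indeed, if say $x\in A$, then $x$ is a witness for $yz$, and so $yz\in P$.

Finally, the edges of $P_1$ have at least $|P_1|+1$ witnesses in $A$. Their partners under $M$ give $|P_1|$ of them. For one more, follow an alternating path from $R$ until it first meets $P_1$. The vertex just before that point is either unmatched or matched to an edge outside $P_1$. Therefore $|P_1|+1\le|A_1|\le|P_1|$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:prune}
The following hold, and they remain true if sum-broken cycles are used throughout in place of broken cycles.
\begin{enumerate}[nosep]
\item Any cover of $G-R$ can be turned in polynomial time into a cover of $G$ that is no larger.
\item $|V\setminus R|\le 2\mu(G)+3\tau(G)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For the first part, let $S$ be a cover of $G-R$ and put
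\[
S'=P\cup\{e\in S\mid e\text{ has no end in }A\}.
\]
Let $xy\in P\setminus S$, and let $z\in A\setminus R$ be its partner. By Lemma~\ref{lem:apart} we have $x,y\notin A$, so the broken triangle $xyz$ lies in $G-R$, and $S$ contains $xz$ or $yz$. That edge is not in $S'$, and $z$ is its only end in $A$. Thus distinct edges of $S'\setminus S$ are assigned distinct edges of $S\setminus S'$, and $|S'|\le|S|$.

Suppose that $G-S'$ has a broken cycle. By Lemma~\ref{lem:chordless} it has one, $C$, that is chordless in $G-S'$. If $C$ avoids $A$, then it lies in $G-R$ and avoids $S$, which is impossible. So $C$ contains a vertex $z\in A$. By Lemma~\ref{lem:apart} no edge of $S'$ is incident to $z$, so $z$ is adjacent to all other vertices in $G-S'$. Hence $C$ is a triangle $xyz$. But then $xy\in P\subseteq S'$, a contradiction.

For the second part, let $S$ be a minimum cover of $G$. If $M$ matches $z$ to $xy$, then $xy\in S$ or $z$ is an end of an edge of $S$. Therefore $|Z\setminus R|=|M|\le3|S|$. Also $|V\setminus Z|\le2\mu(G)$.

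The only property of broken cycles used here is Lemma~\ref{lem:chordless}. For sum-broken cycles it is supplied by Theorem~\ref{thm:source}.
\end{proof}

For a complete graph $\mu=0$. So Theorem~\ref{thm:source} and Corollary~\ref{cor:ultra} immediately give the following.

\begin{corollary}\label{cor:three}
For metric repair and for ultrametric repair, one can find in polynomial time a subset of the points that has the same optimum as the input and whose size is at most three times that optimum. In particular, both problems have kernels with $3k$ points.
\end{corollary}

\begin{remark}\label{rem:interval}
\normalfont
The bound $3k$ also holds for the interval version of metric repair in~\cite{BLL}, where each changed weight must stay in a given interval around its input value. There a cycle is \emph{bad for $S$} if one edge outweighs the sum of the others however the weights on $S$ are chosen in their intervals. It is shown in~\cite[Sections 2 and 4]{BLL} that $S$ is feasible if and only if no cycle is bad for it, and that a shortest bad cycle is a triangle or has all its vertices incident to $S$.

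Let $Z$ now consist of the vertices $z$ for which no triangle $xyz$ is bad for $\{xy\}$, and define witnesses by sum-broken triangles. Lemma~\ref{lem:apart} and the bound $|S'|\le|S|$ are unchanged. A cycle that is bad for $S'$ and avoids $A$ is bad for $S$. So a shortest cycle bad for $S'$ would be a triangle $xyz$ with $z\in A$, and then $xy\in P\subseteq S'$, contradicting $z\in Z$. Finally, for any feasible $S$, every vertex outside $Z$ is incident to $S$, and every matched vertex is incident to $S$ or matched into $S$. So at most $3|S|$ vertices remain.
\end{remark}

\subsection{Finding a common root}

If a location $\rho$ lies on the path between $a$ and $b$ in a tree, then every $x$ satisfies
\begin{equation}\label{eq:anchor}
\dist(x,\rho)=\max\{\dist(x,a)-\dist(a,\rho),\ \dist(x,b)-\dist(b,\rho)\}.
\end{equation}
Indeed, neither term exceeds $\dist(x,\rho)$, and $\rho$ lies on the path from $x$ to at least one of $a$ and $b$. Accordingly, we call a pair $ab\in E$ an \textbf{anchor} of $h:V\to\mathbb{R}_{\ge0}$ if $w(ab)=h(a)+h(b)$ and
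\[
h(x)=\max\{w(xa)-h(a),\ w(xb)-h(b)\}\qquad\text{for all }x\in V.
\]
This condition refers only to the input, so it can be checked. Our last insight is:
\begin{enumerate}[resume*=insights]
\item Some location of an optimal tree has so many disjoint anchors that no solution of cost at most $k$ can move any point relative to it.
\end{enumerate}

\begin{lemma}\label{lem:force}
If $h$ has $k+2$ pairwise disjoint anchors, then $h$ is a root of every solution of cost at most $k$.
\end{lemma}
\begin{proof}
Let $d$ be such a solution, and fix a tree realizing it. Of the $k+2$ anchors, discard those that belong to $S_d$, and call the others $a_1b_1,\dots,a_mb_m$. Apart from the discarded anchors, $S_d$ has at most $m-2$ pairs. Since $d(a_ib_i)=h(a_i)+h(b_i)$, the path from $a_i$ to $b_i$ has a location $\rho_i$ at distance $h(a_i)$ from $a_i$ and $h(b_i)$ from $b_i$. By \eqref{eq:anchor} and the definition of an anchor,
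\begin{equation}\label{eq:free}
\dist(x,\rho_i)=h(x)\qquad\text{whenever }xa_i,\,xb_i\notin S_d.
\end{equation}

Link two indices $i$ and $j$ if $S_d$ has no pair between $\{a_i,b_i\}$ and $\{a_j,b_j\}$. In that case \eqref{eq:free} gives $\dist(a_j,\rho_i)=h(a_j)$ and $\dist(b_j,\rho_i)=h(b_j)$. These add up to $d(a_jb_j)$, so $\rho_i$ is on the path from $a_j$ to $b_j$, and $\rho_i=\rho_j$. The links form the complete graph on $m$ vertices with at most $m-2$ edges removed, which is connected. So all $\rho_i$ are the same location $\rho$.

If $x$ belongs to one of the $m$ anchors, then $\dist(x,\rho)=h(x)$ by construction. Any other $x$ is joined by $S_d$ to at most $m-2$ of them, so \eqref{eq:free} applies for some $i$.
\end{proof}

\begin{lemma}\label{lem:find}
If $n\ge4k+6$, then in polynomial time one can either find a function $h$ with $k+3$ pairwise disjoint anchors, or conclude that $\opt>k$.
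\end{lemma}
\begin{proof}
For all $a,b,c\in V$ with $a\ne b$, put $t=\frac12(w(ab)+w(ac)-w(bc))$ and
\[
h_{abc}(x)=\max\{w(xa)-t,\ w(xb)-w(ab)+t\}.
\]
For each of these functions that is nonnegative, compute a maximum matching in the graph of its anchors. It suffices to show that if $\opt\le k$, then one of the matchings has at least $k+3$ edges.

Let $d$ be a solution of cost at most $k$, and fix a tree realizing it. As $n\ge4k+6$, there is a set $U$ of $2k+6$ points that lie in no pair of $S_d$. Split $U$ into pairs $a_ib_i$, for $1\le i\le k+3$, so as to maximize $\sum_i d(a_ib_i)$. Let $\pi_i$ be the path from $a_i$ to $b_i$. If $\pi_i$ and $\pi_j$ were at distance $\delta>0$, then
\[
d(a_ia_j)+d(b_ib_j)=d(a_ib_i)+d(a_jb_j)+2\delta,
\]
contradicting maximality. So the paths intersect pairwise, and by the Helly property of subtrees they have a common location.

Each $\pi_i$ meets $\pi_1$ in the segment between the locations of $\pi_1$ nearest to $a_i$ and to $b_i$. Let $\rho$ be an end of the intersection of these segments. Then $\rho$ lies on every $\pi_i$, and it is the location of $\pi_1$ nearest to some $c\in U$. Hence
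$\dist(a_1,\rho)=\frac12(d(a_1b_1)+d(a_1c)-d(b_1c))$.
Since $d=w$ on every pair that meets $U$, equation \eqref{eq:anchor} shows both that $h_{a_1b_1c}=\dist(\cdot,\rho)$ and that each $a_ib_i$ is an anchor of this function.
\end{proof}

\subsection{The kernel}

Lemma~\ref{lem:find} provides one more anchor than Lemma~\ref{lem:force} needs. This lets us delete one point and keep the root, after which we look for a root again.

\begin{algorithm}[ht]
\caption{Kernel for \tmvd}\label{alg:kernel}
\begin{algorithmic}[1]
\Function{Kernel}{$V,w,k$}
  \While{$|V|\ge4k+6$}
    \State Find $h$ with $k+3$ disjoint anchors by Lemma~\ref{lem:find}; if this fails, \Return NO\label{line:noroot}
    \State Compute a maximum matching in the witness graph of $G_h$, and its set $R$
    \If{$R=\emptyset$} \Return NO\label{line:nopoint} \EndIf
    \State Delete one point $z\in R$ from $V$
  \EndWhile
  \State \Return $(V,w,k)$
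\EndFunction
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:kernel}
In polynomial time, Algorithm~\ref{alg:kernel} either correctly reports that $\opt>k$, or returns an equivalent instance on a subset of at most $4k+5$ points. Any solution of that instance of cost at most $k$ can be turned in polynomial time into a solution of the input of no greater cost. Moreover, the instance can be re-weighted to have $O(k^8)$ bits in total.
\end{theorem}
\begin{proof}
There are at most $n$ iterations, each taking polynomial time. It suffices to analyze one of them.

The answer on line~\ref{line:noroot} is correct by Lemma~\ref{lem:find}. Suppose that $h$ is found and $\opt\le k$. By Lemma~\ref{lem:force} and Theorem~\ref{thm:structure}, $\mu(G_h)+\tau(G_h)=\opt_h\le k$. Lemma~\ref{lem:prune} then gives $|V\setminus R|\le3k<|V|$, so $R\ne\emptyset$. Hence the answer on line~\ref{line:nopoint} is correct too.

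Now suppose that $z$ is deleted. A solution on $V$ restricts to a solution on $V\setminus\{z\}$ of no greater cost. Conversely, let $d$ be a solution on $V\setminus\{z\}$ of cost at most $k$. At least $k+2$ of the disjoint anchors avoid $z$, so by Lemma~\ref{lem:force} the restriction of $h$ is a root of $d$. As $z$ is adjacent to all other vertices of $G_h$, all $\mu(G_h)$ inadmissible pairs lie in $V\setminus\{z\}$. By Theorem~\ref{thm:structure}, $S_d$ consists of these pairs and a cover of $G_h-z$. The latter contains a cover of $G_h-R$, which Lemma~\ref{lem:prune} turns into a cover of $G_h$ of size at most $|S_d|-\mu(G_h)$. A second application of Theorem~\ref{thm:structure} gives a solution on $V$ of cost at most $|S_d|$.

The last statement follows from Lemma~\ref{lem:bits} in Appendix~\ref{apnd:bits}.
\end{proof}

\begin{corollary}\label{cor:tight}
Assuming ETH, \tmvd has no kernel whose output has $o(k)$ points and budget $O(k)$.
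\end{corollary}
\begin{proof}
Run Algorithm~\ref{alg:fpt} on an output with $n'=o(k)$ points and budget $k'=O(k)$. Any branch of \textsc{Cover} performs at most $n'-1$ contractions and at most $k'+1$ deletions. So each recursion tree has at most $\binom{n'+k'}{n'-1}=2^{o(k)}$ leaves, and there are $2^{o(k)}$ roots to try. This contradicts Theorem~\ref{thm:hard}.
\end{proof}

\section{Conclusion}

We showed that \tmvd can be solved in $3.29^kn^{O(1)}$ time and has a kernel with $4k+5$ points, which settles both questions about tree metrics left in~\cite{BLL}. Both results treat a rooted instance as a problem of covering broken cycles in an incomplete graph. They differ in how the root is found: the algorithm lists subexponentially many candidates, while the kernel certifies a single one. We do not know the best constants in either result. In particular, it would be interesting to know whether trees, like metrics and ultrametrics, admit a kernel with $3k$ points, and whether any of the three problems admits one with $2k$.

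\appendix

\section{Shortening the Weights}\label{apnd:bits}

A bound on the number of points does not by itself bound the size of an instance. Here we bound the weights too.

\begin{lemma}\label{lem:bits}
Given weights $w$ on $n\ge2$ points, one can compute in polynomial time nonnegative integer weights $\bar w$ of $O(n^6)$ bits each that have the same optimum. A solution for $\bar w$ can be turned in polynomial time into a solution for $w$ of no greater cost.
\end{lemma}
\begin{proof}
Apply Theorem~\ref{thm:ft} with $r=\binom n2$ and $N=(2n)!$. The entries of $\bar w$ have $O(n^6)$ bits, and taking $b$ to be a unit vector shows that they are nonnegative.

Allowing edges of length zero, every tree metric on $V$ is realized by a tree whose leaves are $V$ and whose other vertices have degree three. Such a tree has $2n-3$ edges, and can be built in polynomial time from the construction in Lemma~\ref{lem:farris}. Fix such a tree without its lengths, and fix $S\subseteq E$. Let $B$ be the $0/1$ matrix that records, for each pair in $E\setminus S$, the tree edges on its path. The tree carries a solution with support in $S$ if and only if the system $B\xi=w_{E\setminus S}$, $\xi\ge0$, is feasible.

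The system is feasible if and only if it has a basic feasible solution. This means that there is a nonsingular square submatrix $B_{IJ}$, possibly empty, such that $\xi_J=B_{IJ}^{-1}w_I$, extended by zeros, is nonnegative and satisfies the remaining equations. By Cramer's rule, nonnegativity depends only on the signs of the determinants obtained by replacing a column of $B_{IJ}$ by $w_I$. The equation in a row $e\notin I$ holds if and only if the matrix $[\,B_{I\cup\{e\},J}\mid w_{I\cup\{e\}}\,]$ has determinant zero.

Each of these determinants has order at most $2n-2$, and all its entries outside one column are $0$ or $1$. So it equals $b\cdot w$ for an integer vector $b$ with $\|b\|_1\le(2n-2)!<N$. Therefore the system is feasible for $w$ if and only if it is feasible for $\bar w$, and the optima agree. To convert a solution for $\bar w$, keep its tree and its support, and solve the system for $w$ by linear programming.
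\end{proof}

\end{document}
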